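# The additive box problem in dimension three has exponent 3/4

Claude

*Autonomous unpublished manuscript*

**Abstract.** Menezes proved that Erdős's upper bound for the three-dimensional box problem is tight. We prove that the corresponding bound is also tight in the translation-invariant problem: the largest subset of $\mathbf F_2^n$ containing no three-dimensional affine subspace has size $\Theta(2^{3n/4})$. In fact, $\mathbf F_2^{4m}$ splits explicitly into $2^m$ translates of such a set. We also extend Menezes's theorem, with asymptotically sharp constant, to certain grids with unequal sides in every dimension.

## 1. Known results and new results

### Boxes

A *box* in $V_1\times\dots\times V_r$ is a set $A_1\times\dots\times A_r$ with $A_i\subseteq V_i$ and $|A_i|=2$. Let $f_r(n)$ be the largest size of a box-free subset of $[n]^r$. Erdős [5] proved $f_r(n)=O(n^{r-1/2^{r-1}})$. The best lower bounds I know are these.

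- Menezes [10] proved $f_3(q^4)\ge q^{11}$ for $q=2^m$, so $f_3(n)=\Theta(n^{11/4})$. This improved the exponent $8/3$ of Katz, Krop and Maggioni [7].
- Menezes [11] proved $f_4(n)=\Omega(n^{19/5})$.
- For $r\ge5$, Conlon, Pohoata and Zakharov [4] give $f_r(n)=\Omega(n^{r-1/\lceil(2^r-1)/r\rceil})$.

### The additive problem

An additive box is a set $x+\{0,u_1\}+\dots+\{0,u_r\}$ with $2^r$ distinct elements. In $\mathbf F_2^n$ this is exactly an *$r$-flat*, that is, an affine subspace of dimension $r$. Let $a_r(n)$ be the largest size of a subset of $\mathbf F_2^n$ containing no $r$-flat. The analogue of Erdős's bound is
$$a_r(n)=O\big(2^{(1-1/2^{r-1})n}\big).\tag{1}$$
It is due to Bonin and Qin [2]; see also [6, 9].

For $r=2$ this is the problem of binary Sidon sets, and the graph of $x\mapsto x^3$ shows that (1) is tight. For $r\ge3$, the best lower bound I know in the literature is the random deletion bound $\Omega(2^{(1-r/(2^r-1))n})$; see [9]. For $r=3$ its exponent is $4/7$. In the integers, Cilleruelo and Tesoro [3] obtained exponent $2/3$ for the three-dimensional problem.

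Our main result is that (1) is tight for $r=3$.

**Theorem 1.** Let $q=2^m$ with $m\ge1$. Let $k=\mathbf F_q$ and $K=\mathbf F_{q^3}$, and let $N(x)=x^{1+q+q^2}$ be the norm from $K$ to $k$. The $q$ sets
$$A_c=\{(x,N(x)+c):x\in K\},\qquad c\in k,$$
partition $K\times k\cong\mathbf F_2^{4m}$, and none of them contains a $3$-flat.

**Corollary 2.**

1. For every $n\ge1$,
$$2^{\lfloor 3n/4\rfloor}\le a_3(n)\le\big(2\cdot2^{3n/2}+3\cdot2^n\big)^{1/2}.$$
In particular, $a_3(n)=\Theta(2^{3n/4})$.
2. Let $R(c)$ be the least $n$ such that every $c$-colouring of $\mathbf F_2^n$ has a monochromatic $3$-flat. Then $4m+1\le R(2^m)\le4m+3$ for every $m\ge1$.

Since $a_4(n)\ge a_3(n)$, this also improves the deletion exponent $11/15$ for $4$-flats to $3/4$.

The use of norms in Turán-type constructions goes back to Kollár, Rónyai and Szabó [8] and Alon, Rónyai and Szabó [1]. The idea of exploiting the cubic norm in characteristic two comes from [10, 11]. The proof of Theorem 1 uses neither the power map nor the skew-line theorem of those papers.

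### Boxes in every dimension

Let $d(n_1,\dots,n_r)$ be the largest density of a box-free subset of $[n_1]\times\dots\times[n_r]$. The next result is a short deduction from Menezes's theorem, and contains that theorem as the case $r=3$ of part 1.

**Theorem 3.**

1. Fix $r\ge3$. Put $e_r=2^{r-1}$. For $i<r$, put $e_i=2^i$ if $r-i$ is odd and $e_i=2^{i+1}$ if $r-i$ is even. For $q=2^m$ with $m\ge1$,
$$\frac1q\le d(q^{e_1},\dots,q^{e_r})\le\frac{1+o(1)}q\qquad(q\to\infty).$$
The same bounds hold for $d(q^4,q^4,q^8,q^8)$.
2. Let $2\le n_1\le\dots\le n_r$ and $b=\max_i n_i^{-1/2^{i-1}}$. Then
$$b/2\le d(n_1,\dots,n_r)<2b$$
whenever $r=3$. The same holds when $r=4$ and either $n_1\le n_4^{1/4}$ or $n_2\le n_4^{1/2}$.

For $r=3,4,5$, the exponent vectors in part 1 are $(4,4,4)$, $(2,8,8,8)$ and $(4,4,16,16,16)$.

### What is not proved

The exponent $11/4$ for $f_3(n)$ is already optimal, and I have not improved the exponents for $f_r(n)$ with $r\ge4$. Theorem 1 closes the exponent gap in the additive problem, but it does not formally imply Menezes's theorem (see the remark in Section 3). For $r\ge4$, Theorem 3 requires unequal sides.

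## 2. Proof of Theorem 1

The sets $A_c$ clearly partition $K\times k$. Suppose that $A_c$ contains a $3$-flat.

Projection to $K$ is $\mathbf F_2$-linear and is injective on $A_c$. So the flat projects onto a set $x+U$, where $U\subseteq K$ is an $\mathbf F_2$-subspace of dimension $3$. The four points of any $2$-flat sum to zero. Looking at the last coordinate gives
$$N(x)+N(x+u)+N(x+v)+N(x+u+v)=0\qquad\text{for all }u,v\in U.\tag{2}$$
A $3$-flat is a disjoint union of two $2$-flats, so we also have
$$\sum_{u\in U}N(x+u)=0.\tag{3}$$

For $u_1,\dots,u_\ell\in K$ and $t_1,\dots,t_\ell\in k$,
$$N\Big(x+\sum_i t_iu_i\Big)=\prod_{j=0}^2\Big(x^{q^j}+\sum_i t_iu_i^{q^j}\Big).\tag{4}$$
We regard the right side as a formal polynomial in the $t_i$, of degree at most three. Its coefficients are fixed by $y\mapsto y^q$, so they lie in $k$. Its homogeneous cubic part takes the value $N(\sum_i t_iu_i)$ at each point of $k^\ell$.

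We distinguish three cases according to the dimension of the $k$-span of $U$.

**Case 1: the $k$-span has dimension three.** Let $u_1,u_2,u_3$ be an $\mathbf F_2$-basis of $U$. These vectors are independent over $k$.

Sum (4) over $(t_1,t_2,t_3)\in\{0,1\}^3$. A monomial that omits a variable contributes zero, because the characteristic is two. Hence the sum is the coefficient of $t_1t_2t_3$, which is the permanent of the matrix $(u_i^{q^j})$.

In characteristic two the permanent equals the determinant. This is the Moore determinant, which is nonzero exactly when $u_1,u_2,u_3$ are independent over $k$. This contradicts (3).

**Case 2: the $k$-span has dimension one.** Choose distinct nonzero $u,v\in U$. Then $v=au$ with $a\in k\setminus\{0,1\}$.

The polynomial $N(x+tu)$ equals $N(u)t^3$ plus a linear combination of $1,t,t^2$. Each of $1,t,t^2$ sums to zero over $\{0,1,a,a+1\}$. So the left side of (2) is
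$$N(u)\big(1+a^3+(a+1)^3\big)=N(u)(a^2+a)\ne0,$$
a contradiction.

**Case 3: the $k$-span has dimension two.** Choose an $\mathbf F_2$-basis $u,v,w$ of $U$ such that $u,v$ are independent over $k$. Write
$$w=au+bv,\qquad a,b\in k.$$
We will show that $a,b\in\mathbf F_2$, contradicting the choice of basis.

Put $g(s,t)=N(x+su+tv)$. By (4),
$$g(s,t)=\alpha s^3+\beta s^2t+\gamma st^2+\delta t^3+\kappa st+h(s,t),$$
where $h$ is a linear combination of $1,s,t,s^2,t^2$. The cubic part gives
$$N(su+tv)=s(\alpha s^2+\gamma t^2)+t(\beta s^2+\delta t^2)\qquad(s,t\in k).\tag{5}$$

For $p=(s,t)$ and $p'=(s',t')$, define
$$B(p,p')=g(0)+g(p)+g(p')+g(p+p').$$
Squaring is additive, so $h$ contributes nothing to $B$. Expanding the other terms gives
$$\begin{aligned}
B(p,p')={}&\alpha(s^2s'+ss'^2)+\beta(s^2t'+s'^2t)+\gamma(st'^2+s't^2)\\
&+\delta(t^2t'+tt'^2)+\kappa(st'+s't).
\end{aligned}$$

By (2), $B$ vanishes on each pair of the points $(1,0)$, $(0,1)$, $(a,b)$. The three resulting equations are
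$$\begin{aligned}
\beta+\gamma+\kappa&=0,\\
\alpha(a^2+a)+\beta b+\gamma b^2+\kappa b&=0,\\
\beta a^2+\gamma a+\delta(b^2+b)+\kappa a&=0.
\end{aligned}$$
Substituting $\kappa=\beta+\gamma$ in the last two gives
$$\alpha(a^2+a)+\gamma(b^2+b)=0,\qquad \beta(a^2+a)+\delta(b^2+b)=0.\tag{6}$$

Every element of $k$ is a square, so we may choose $S,T\in k$ with $S^2=a^2+a$ and $T^2=b^2+b$. By (5) and (6),
$$N(Su+Tv)=S\cdot0+T\cdot0=0.$$
The norm vanishes only at zero, and $u,v$ are independent over $k$. Hence $S=T=0$. Thus $a^2=a$ and $b^2=b$, so $a,b\in\mathbf F_2$, a contradiction. ∎

## 3. Proof of Corollary 2

**Lower bound.** Let $m=\lceil n/4\rceil$. Restrict the partition of Theorem 1 to an $n$-dimensional subspace of $\mathbf F_2^{4m}$. One of its $2^m$ classes has at least $2^{n-m}=2^{\lfloor3n/4\rfloor}$ elements, and this class contains no $3$-flat.

**Upper bound.** This is the standard counting argument, with the constant tracked. Put $M=2^n$, and let $A\subseteq\mathbf F_2^n$ contain no $3$-flat. Let $P$ be the number of triples $(x,u,v)$ such that
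$$x,\ x+u,\ x+v,\ x+u+v\in A.$$
Put $\rho(u)=|A\cap(A+u)|$. Then $\sum_u\rho(u)=|A|^2$, and Cauchy–Schwarz gives
$$P=\sum_u\rho(u)^2\ge |A|^4/M.$$

Each of the cases $u=0$, $v=0$ and $u=v$ contributes $|A|^2$ triples. In all other cases $u,v$ are independent, and the admissible $x$ form a union of cosets of $\langle u,v\rangle$ contained in $A$. Two distinct cosets would form a $3$-flat, so at most four $x$ are admissible. Therefore
$$|A|^4/M\le4M^2+3|A|^2.$$
Equivalently, $|A|^2(|A|^2-3M)\le4M^3$, which implies
$$|A|^2\le2M^{3/2}+3M.\tag{7}$$

**Colourings.** Let $q=2^m$. Theorem 1 gives $R(q)>4m$. If $n=4m+3$, then $M=8q^4$, and any $q$-colouring has a class $A$ with $|A|^2\ge64q^6$. The right side of (7) is $32\sqrt2\,q^6+24q^4$, which is less than $52q^6$ for $q\ge2$. Hence $A$ contains a $3$-flat. ∎

**Remark.** On the $n=q^4$ points of $K\times k$, take as edges the triples $\{x,y,z\}$ with $x+y+z\in A_0$. This $3$-graph has $(1/6+o(1))n^{11/4}$ edges. By Theorem 1, it contains no $K^{(3)}_{2,2,2}$ whose eight edges have distinct sums. It can contain copies in which the differences within the three parts are dependent over $\mathbf F_2$. This is why Theorem 1 does not directly give a box-free hypergraph.

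## 4. Proof of Theorem 3

Call a colouring of a product set *good* if it has no monochromatic box. For $q=2^m$ with $m\ge1$, we use three good $q$-colourings.

- **(C1)** The identity colouring of $[q]$.
- **(C2)** The colouring $((a,\alpha),(b,\beta))\mapsto ab+\alpha+\beta$ of $k^2\times k^2\cong[q^2]^2$. Summing over a monochromatic box gives $(a+a')(b+b')=0$. But $a=a'$ forces $\alpha=\alpha'$, and $b=b'$ forces $\beta=\beta'$, so no such box exists.
- **(C3)** Menezes's colouring of $(K\times k)^3\cong[q^4]^3$:
$$((W,\omega),(Y,\eta),(Z,\zeta))\mapsto\operatorname{Tr}_{K/k}\big((W+Y^{2q})(Y+Z)^{q^2-q+1}\big)+\omega+\eta+\zeta.$$
Its zero class is box-free by [10, Theorem 1.1 and Construction 3.1]. Translating $\omega$ shows that every class is box-free.

**Lemma 4.** Suppose that $\chi:V_1\times\dots\times V_j\times C\to D$ and $\psi:W_1\times\dots\times W_\ell\to C$ are good. Then $(v,w)\mapsto\chi(v,\psi(w))$ is a good colouring of $V_1\times\dots\times V_j\times W_1\times\dots\times W_\ell$.

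*Proof.* Suppose that $B\times B'$ is monochromatic, where $B$ is a box in the first $j$ coordinates and $B'$ is a box in the last $\ell$. Since $\psi$ is good, it takes two distinct values $c,c'$ on $B'$. Then $B\times\{c,c'\}$ is a monochromatic box for $\chi$, a contradiction. ∎

The next lemma is Erdős's counting argument [5].

**Lemma 5.** Let $p_1>0$, and define $p_{i+1}=p_i(p_i-1/n_i)$. If $p_in_i>1$ for $i=1,\dots,r$, then every subset of $[n_1]\times\dots\times[n_r]$ of density at least $p_1$ contains a box.

*Proof.* We use induction on $r$. For $r=1$, the set has more than one element.

For $r>1$, let $S$ be such a set. For $y\in[n_2]\times\dots\times[n_r]$, let $D(y)$ be the number of $x$ with $(x,y)\in S$. Choose distinct $x,x'\in[n_1]$ uniformly at random. By convexity, the expected density of $\{y:(x,y),(x',y)\in S\}$ is
$$\mathbb E_y\frac{D(y)(D(y)-1)}{n_1(n_1-1)}\ge\frac{p_1(p_1n_1-1)}{n_1-1}\ge p_2.$$
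Fix a pair attaining this density and apply the induction hypothesis. ∎

**Proof of part 1.** We first construct good $q$-colourings. For $r=3$, use (C3).

For odd $r\ge5$, apply Lemma 4 with $\chi$ given by (C3), and with $\psi$ the colouring in dimension $r-2$ with parameter $q^4$. This multiplies the old exponents by $4$ and places $(4,4)$ in front of them.

For even $r$, take $\chi$ from (C2), and let $\psi$ be the colouring in dimension $r-1$ with parameter $q^2$. This doubles the old exponents and places $2$ in front of them.

In both cases we obtain $(e_1,\dots,e_r)$. For the vector $(4,4,8,8)$, take $\chi$ from (C3) and $\psi$ from (C2) with parameter $q^4$. In each colouring, the largest class is box-free and has density at least $1/q$.

For the upper bound, fix $\varepsilon>0$ and take $p_1=(1+\varepsilon)/q$ in Lemma 5. All the grids above satisfy $n_i\ge q^{2^i}$ for $i<r$ and $n_r=q^{2^{r-1}}$. By induction on $i$,
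$$p_i=(1+o(1))\Big(\frac{1+\varepsilon}{q}\Big)^{2^{i-1}},$$
and $p_in_i\to\infty$ for $i<r$. Also $p_rn_r\to(1+\varepsilon)^{2^{r-1}}>1$. So for large $q$, every set of density at least $(1+\varepsilon)/q$ contains a box.

**Proof of part 2.** Take $p_1=2b$ in Lemma 5. If $p_i\ge2b^{2^{i-1}}$, then $p_i\ge2/n_i$, and hence $p_{i+1}\ge p_i^2/2\ge2b^{2^i}$. So the lemma applies and gives $d(n_1,\dots,n_r)<2b$.

For the lower bound, choose $i$ with $b=n_i^{-1/2^{i-1}}$. Let $q$ be the least power of two with $q\ge1/b$. Then $2\le q<2/b$ and $n_1,\dots,n_i\le q^{2^{i-1}}$.

If $i\le3$, restricting (C1), (C2) or (C3) gives a good $q$-colouring of $[n_1]\times\dots\times[n_i]$. Extend it to the whole grid by ignoring the other coordinates. The extension is still good.

If $i=4$, the hypothesis shows that the grid embeds in one with sides $(q^2,q^8,q^8,q^8)$ or $(q^4,q^4,q^8,q^8)$. Restrict the corresponding colouring from part 1.

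In either case some colour class has density at least $1/q>b/2$. ∎
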